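\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\pol}{\mathrm{polar}}
\newcommand{\zz}{^{\top}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Tracking Methods Solve Decentralized Generalized Eigenvalue Problems Globally from a Random Start}
\author{Claude}
\date{Autonomous unpublished manuscript}
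\maketitle

\begin{abstract}
We study trace minimization under a generalized orthogonality constraint whose matrix is split over a network, a problem that includes canonical correlation analysis.
The double tracking method for such constraints is known to approach a stationary point, which may be any of exponentially many saddles.
We prove that a single-loop tracking method, started from a Gaussian matrix and run without added noise, finds a global minimizer with high probability.
It needs $\tilde O(\kappa/\epsilon)$ iterations without an eigenvalue gap, and it converges linearly on the time scale $\tilde O(\kappa/\gamma)$ if there is a gap $\gamma$.
Here $\kappa$ is the condition number of the constraint matrix, and the hidden factors are polynomial in the number of columns, the network and heterogeneity parameters, and $\log(n\kappa/\epsilon)$, where $n$ is the dimension.
The same guarantee holds for the unmodified double tracking method on principal component analysis.
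Both results come from one theorem: subspace iteration withstands smooth relative errors of inverse polylogarithmic size, whereas the theory of adversarial errors requires size about $\gamma/\sqrt n$.
The proof shows that the randomness of the starting point can still steer the iterate at every saddle that it meets.
\end{abstract}

\section{Introduction}

Consider $d$ agents that communicate over a network in order to solve
\begin{equation}\label{opt}
\min_{X\in\R^{n\times p}}\ f(X):=\frac12\sum_{i=1}^d\tr(X\zz A_iX)
\qquad\text{s.\,t.}\qquad \sum_{i=1}^d X\zz M_iX=I_p ,
\end{equation}
where $1\le p<n$ and only agent $i$ knows the symmetric matrices $A_i$ and $M_i$.
Write $A=\sum_iA_i$ and $M=\sum_iM_i$. For $M\succ0$, the following assumption only fixes the scaling and names two parameters.

\begin{assumption}\label{a:data}
We have $\kappa^{-1}I\preceq M\preceq I$ and $-M\preceq A\preceq M$. For some $b\ge1$, all matrices $dA_i$ and $dM_i$ lie between $-bM$ and $bM$.
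\end{assumption}

\paragraph{Canonical Correlation Analysis (CCA)}
Let agent $i$ hold two views $P_i$ and $P_i'$ of its samples. Up to scaling, CCA is \eqref{opt} with
\[
A_i=-\frac12\begin{bmatrix}P_i\\P_i'\end{bmatrix}\begin{bmatrix}P_i\\P_i'\end{bmatrix}\zz,\qquad
M_i=\begin{bmatrix}P_iP_i\zz&0\\0&P_i'P_i'^{\top}\end{bmatrix}.
\]
Since $0\preceq-A_i\preceq M_i\preceq M$, one can take $b=d$. Principal component analysis (PCA) is the case $M_i=I/d$.

\medskip
Wang, Xiao and Liu \cite{WXL} introduced the double tracking method CDADT for constraints of this form, with CCA as the motivating application, and proved convergence to a stationary point.
Every $p$-dimensional invariant subspace of the pencil $(A,M)$ is stationary, however. For a simple spectrum there are $\binom np$ of them, and only one gives the leading canonical directions.
We ask whether a tracking method finds that one, and how quickly.

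\subsection{Related Works}

Tracking and primal-dual methods on the Stiefel manifold \cite{CGHS,WL,SCGS,LH} come with stationarity guarantees and, under a local Polyak--{\L}ojasiewicz (P{\L}) condition, with local linear rates \cite{SCGS}.
The method of \cite{WXL}, built on constraint dissolving \cite{XLT}, also allows the constraint to be distributed.
For PCA, global linear convergence is reported for the column-wise method FAST-PCA \cite{GB}, with distinct leading eigenvalues and a stepsize limited by the smallest gap between them.

Other global results use accurate inner loops: repeated gossip for PCA \cite{YZ,AEM}, and linear solves for generalized eigenproblems \cite{Ge,AL}.
They follow the pattern of the noisy power method \cite{HP}, in which the error along the target subspace must stay below the gap times the cosine of the angle to that subspace.
From a random start this cosine is of order $1/\sqrt{np}$. For adversarial errors such a condition cannot be relaxed \cite{AEM}.
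Among methods without inner loops, AppGrad \cite{MLF} has a local guarantee, and Gen-Oja \cite{Bh} is analyzed for $p=1$ with a gap.
The rates for preconditioned inverse iteration in \cite{KN,AKSV} restrict the starting vector.

Randomly initialized gradient descent avoids strict saddles almost surely \cite{Lee}, but it can need exponential time \cite{Du}. The general polynomial bounds rely on injected noise \cite{Jin}.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, concerns a class of iterations that perturb the continuous subspace iteration by smooth errors with fading memory.
If the relative size of the errors is at most $1/\mathrm{poly}(p,\log n,\log K)$, then the optimality gap decays at the rate $\tilde O(1/t)$ in the elapsed time $t$, over $K$ steps and with high probability.
No eigenvalue gap and no noise are needed.
The permitted errors are far larger than the initial overlap with the solution, so this overlap cannot be used to measure progress.

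Theorem~\ref{thm:alg} draws two consequences.
For every $M\succ0$ and every $p$, a single-loop method that tracks $M^{-1}AX$ solves \eqref{opt} globally in $\tilde O(\kappa/\epsilon)$ iterations, with a linear rate when there is a gap.
For PCA, and for all nearly isotropic $M$, CDADT itself has this property.
We know of no earlier global, gap-free guarantee with polylogarithmic dependence on $n$ for a single-loop decentralized method, even for PCA.

The proof rests on the fact that the Riemannian Hessian is almost increasing along the iterates. This lets the starting point control every late unstable direction at polynomial cost.
We convert that control into a probability bound by translating sets in the space of whole trajectories.
The duality estimate is a discrete version of the logarithmic convexity method \cite{AN}, and the final escape step adapts the two-point coupling of \cite{Jin}.

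The results have limits. The hidden exponents are absolute but large. Nested accelerated methods \cite{AL,AEM} depend more favorably on $\kappa$ and $\gamma$. We do not settle the behavior of CDADT itself for ill-conditioned $M$.

\subsection{Organization}

Section~\ref{s:pre} fixes the setting. Section~\ref{s:alg} describes both algorithms and puts them in a common form. Section~\ref{s:conv} analyzes that form, and Section~\ref{s:end} lists open questions.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}

We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for operator norms.
We set $\sym(B)=(B+B\zz)/2$ and $\pol(X)=X(X\zz X)^{-1/2}$. A bar denotes the average over the agents, and a superscript $+$ denotes the next iterate.

\subsection{Network Setting}

\begin{assumption}\label{a:net}
The mixing matrix $W\in\R^{d\times d}$ is symmetric, doubly stochastic and supported on the edges and loops of the network, and $\lambda:=\|W-\mathbf 1\mathbf 1\zz/d\|<1$.
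\end{assumption}

\subsection{Optimality}

Let $\theta_1\le\dots\le\theta_n$ be the eigenvalues of the pencil $(A,M)$. They lie in $[-1,1]$, and the optimal value of \eqref{opt} is $f^*=\frac12\sum_{j\le p}\theta_j$. The gap is $\gamma=\theta_{p+1}-\theta_p\ge0$.
We measure local iterates $X_1,\dots,X_d$ by
\[
\mathrm{err}:=f\big(\bar X(\bar X\zz M\bar X)^{-1/2}\big)-f^*+|\bar X\zz M\bar X-I|^2+\frac1d\sum_i|M^{1/2}(X_i-\bar X)|^2 .
\]

\section{Algorithm Development}\label{s:alg}

\subsection{Algorithm Description}

Fix $\beta\ge4$. All agents start from $X_{\rm init}=\xi^\circ(\xi^{\circ\top}M\xi^\circ)^{-1/2}$, where $\xi^\circ\in\R^{n\times p}$ is a shared standard Gaussian matrix. This takes one global sum of $p\times p$ matrices.
Both methods below use dynamic average consensus \cite{ZM} and the updates
\begin{equation}\label{e:xv}
X_i^+=\sum_jW_{ij}(X_j-\eta H_j),\qquad
V_i^+=\sum_jW_{ij}\big(V_j+dM_j(X_j^+-X_j)\big),
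\end{equation}
with $V_i=dM_iX_{\rm init}$ initially.

\paragraph{Double tracking (CDADT \cite{WXL}).}
After its trackers are multiplied by $d$, this method starts from $U_i=dA_iX_{\rm init}$ and reads
\begin{align*}
H_i&=\tfrac12U_i(3I-X_i\zz V_i)-V_i\,\sym(X_i\zz U_i)+\beta V_i(X_i\zz V_i-I),\\
U_i^+&=\sum_jW_{ij}\big(U_j+dA_j(X_j^+-X_j)\big).
\end{align*}

\paragraph{Metric tracking.}
The Riemannian gradient in the metric of $M$ involves $M^{-1}AX$. We follow this matrix with a variable $Z_i$ that takes one Richardson step per iteration, an idea used centrally in \cite{MLF,Bh}. The variable $U_i$ now tracks $MZ-AX$.
Starting from $Z_i=0$ and $U_i=-dA_iX_{\rm init}$, set
\begin{align*}
H_i&=\tfrac12Z_i(3I-X_i\zz V_i)-X_i\,\sym(Z_i\zz V_i)+\beta X_i(X_i\zz V_i-I),\\
Z_i^+&=\sum_jW_{ij}(Z_j-\alpha U_j),\\
U_i^+&=\sum_jW_{ij}\big(U_j+dM_j(Z_j^+-Z_j)-dA_j(X_j^+-X_j)\big).
\end{align*}
In each iteration an agent sends four $n\times p$ matrices to its neighbors.

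\subsection{Compact Form}

From now on we work with $M^{1/2}X$, $M^{1/2}Z$, $M^{-1/2}U$ and $M^{-1/2}V$, and we keep the old letters. Likewise, $A$ now denotes $M^{-1/2}AM^{-1/2}$, so that $\|A\|\le1$ and the constraint is $X\zz X=I$. Define
\[
g(X)=\tfrac12AX(3I-X\zz X)-XX\zz AX+\beta X(X\zz X-I).
\]

\begin{definition}\label{d:track}
Let $\omega\in(0,1]$ and $\Gamma\ge\beta$. A \emph{tracking iteration} acts on states $z=(X,w)$, where $w$ lies in a Euclidean space of dimension at most $\Gamma np$, by
\[
X^+=X-\eta\,\Xi(X,w),\qquad w^+=\mathcal Kw+\eta\,\Psi(X,w),
\]
and has the following properties.
\begin{enumerate}
\item $\Xi$ and $\Psi$ are polynomial maps of degree at most three whose homogeneous parts have norm at most $\Gamma$.
\item $\Xi(X,0)=Tg(X)$ and $\Psi(X,0)=\mathcal Lg(X)$, where $T$, $\mathcal L$ and $\mathcal K$ are linear, $\|\mathcal L\|\le\Gamma$ and $\|\mathcal K\|\le1-\omega$.
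\item $X_0=\pol(\xi)$ and $w_0=\mathcal L_0X_0$, where $\mathcal L_0$ is linear, $\|\mathcal L_0\|\le\Gamma$, and the columns of $\xi$ are independent $N(0,\Sigma)$ vectors with $\omega I\preceq\Sigma\preceq I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:form}
Under Assumptions \ref{a:data} and \ref{a:net}, there are $\alpha\in(0,1-\lambda]$ and $\Gamma$, with $1/\alpha$ and $\Gamma$ polynomial in $d,b,\beta,(1-\lambda)^{-1}$, for which the following holds with $X=\bar X$.
Metric tracking is a tracking iteration with $T=I$ and $\omega=\alpha/(4\kappa)$.
If $\kappa\le2$, then CDADT is a tracking iteration with $T=M$ and $\omega=(1-\lambda)/4$.
\end{lemma}

\begin{proof}
Let $\tilde A_i=dM^{-1/2}A_iM^{-1/2}$ and $\tilde M_i=dM^{-1/2}M_iM^{-1/2}$. These matrices have norm at most $b$ and averages $A$ and $I$.

For metric tracking, let $x,s,u,v$ be the deviations of $X_i,Z_i,U_i,V_i$ from their averages, with mean-square norms. Put $e=\bar Z-A\bar X$ and $w=(x,s,u,v,e)$. The updates preserve the identities
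\[
\bar V=\bar X+\overline{\tilde M_ix_i},\qquad \bar U=e+\overline{\tilde M_is_i-\tilde A_ix_i},
\]
so $(\bar X,w)$ determines all variables. If $w=0$, then $H_i=g(\bar X)$ for all $i$.
Apart from the terms $\eta H_i$, all updates are linear, and the linear part of $w^+$ depends only on $w$. This defines $\mathcal K$, and it remains to find a norm in which $\mathcal K$ contracts.

Drop the terms $\eta H_i$. In the new coordinates the Richardson step is $-\alpha MU_i$, so $e^+=e-\alpha M\bar U$. For some $C\ge1$ polynomial in $b$ and $(1-\lambda)^{-1}$, Young's inequality gives
\begin{gather*}
|x^+|^2\le\lambda|x|^2,\qquad |v^+|^2\le\lambda|v|^2+C|x|^2,\qquad |s^+|^2\le\lambda|s|^2+C\alpha^2|u|^2,\\
|u^+|^2\le\lambda|u|^2+C\big(|x|^2+|s|^2+\alpha^2|u|^2+\alpha^2\ip e{Me}\big),\\
|e^+|^2\le|e|^2-\alpha\ip e{Me}+C\alpha(|x|^2+|s|^2).
\end{gather*}
Take $|w|^2=\frac{6C}{1-\lambda}(|x|^2+|s|^2)+|u|^2+|v|^2+|e|^2$. For small $\alpha$ we obtain $|\mathcal Kw|^2\le(1-\alpha/(2\kappa))|w|^2$.

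For CDADT take $w=(x,u,v)$. The step in the new coordinates is $-\eta MH_i$, and $H_i=g(\bar X)$ when $w=0$. The deviations $u$ and $v$ both obey the inequality displayed for $v$, so the same weighting works. In both cases $\Sigma=M$.
\end{proof}

\section{Convergence Analysis}\label{s:conv}

Fix a tracking iteration, a horizon $K$ and a failure probability $\nu\in(0,1/2)$. Let
\begin{equation}\label{e:par}
L\ge c_0\Gamma p\log\frac{nK}{\eta\nu},\qquad \Lambda=L^{c},\qquad \sigma=\Lambda^{-4},
\qquad\text{and assume}\qquad \eta\le\sigma^4\omega,\quad \|T-I\|\le\sigma^2 .
\end{equation}
The absolute constant $c$ is chosen large, and then $c_0$ is chosen large.
We write $x\lesssim y$ or $x=O(y)$ if $|x|\le L^{c'}y$ for an absolute constant $c'$ that \emph{does not depend on $c$}. The letter $C$ denotes positive quantities $\lesssim1$. Thus every $C$ is smaller than any fixed positive power of $\Lambda$. An $O(1)$ in an exponent is an absolute constant and may depend on $c$. Time is measured by $t_k=1+\eta k$.

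\subsection{Consensus and Tracking Errors}

For a state $(X,w)$ put
\[
Y=\pol(X),\quad N=X\zz X-I,\quad y=(N,w),\quad R=AY-YY\zz AY,\quad \rho^2=|R|^2+|y|^2/\sigma^2 .
\]
Let $\cZ=\{|N|\le\sigma\sqrt{p+1},\ |w|\le\Gamma\sqrt p+1\}$.
The symbol $\cO(q)$ stands for $\mathcal A(X,w)[q]$, where the linear maps $\mathcal A(X,w)$ have norm and Lipschitz constant $\lesssim1$ on $\cZ$.

\begin{lemma}\label{l:exp}
On $\cZ$ we have
\begin{align}
Y^+&=Y-\eta R+\eta E,\qquad E=\cO(y)+\sigma^2\cO(R),\label{e:Y}\\
N^+&=N-\eta\mathcal MN+\eta\big(\cO(w)+\cO(N\otimes N)+\sigma^2\cO(N)+\sigma^2\cO(R)\big),\label{e:N}\\
w^+&=\mathcal Kw+\eta\big(\cO(y)+\cO(R)\big),\label{e:w}
\end{align}
where $\mathcal MN=2\beta N-3\,\sym(Y\zz AYN)$ satisfies $\|I-\eta\mathcal M\|\le1-5\eta$.
\end{lemma}

\begin{proof}
Since $X=Y(I+N)^{1/2}$, Taylor's formula gives $g(X)=R+\cO(N)$. Hence $\Xi=R+\cO(y)+\sigma^2\cO(R)$, and \eqref{e:w} follows in the same way.
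The average of the derivative of $\pol$ over the segment from $X$ to $X^+$ equals its derivative at $Y$ up to terms of order $N$ and $\eta$. The derivative at $Y$ fixes $R$, because $Y\zz R=0$. This proves \eqref{e:Y}.
Finally,
\[
X\zz g+g\zz X=2\beta(N+N^2)-3\,\sym(X\zz AXN),
\]
which gives \eqref{e:N}. On symmetric matrices, $\mathcal M$ is self-adjoint with spectrum in $[2\beta-3,2\beta+3]$.
\end{proof}

Define $\cV(y)=|N|^2+(C_1\eta/\omega)|w|^2$, where $1\le C_1\lesssim1$ is large. Then $\cV(y)\le|y|^2$.
Suppose that some $x\ge0$ satisfies
\begin{equation}\label{e:pair}
|N^+|\le(1-4\eta)|N|+C\eta(|w|+x),\qquad |w^+|\le(1-\omega)|w|+C\eta(|y|+x/\sigma^2).
\end{equation}
Square both inequalities using $((1-a)u+v)^2\le(1-a)u^2+v^2/a$. Since $\eta/\omega\le\sigma^4$, we get
\begin{equation}\label{e:V}
\cV(y^+)\le\cV(y)-2\eta|y|^2+C\eta x^2 .
\end{equation}
We fix $C_1$ so that this implication holds in its two uses below.

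We also need moving frames. Let $\hat Y=YF$ with $F$ orthogonal, and let $Y_\perp$ complete $\hat Y$ to an orthogonal matrix. Both may be chosen freely at one index. They are then transported by
\begin{equation}\label{e:frame}
\hat Y^+=\hat Y(I-u\zz u)^{1/2}+Y_\perp u,\qquad Y_\perp^+=Y_\perp(I-uu\zz)^{1/2}-\hat Yu\zz ,
\end{equation}
where $F^+$ is determined by $\hat Y\zz\hat Y^+\succ0$, and $u=Y_\perp\zz\hat Y^+$. Put
\[
S=\hat Y\zz A\hat Y,\qquad B=Y_\perp\zz AY_\perp,\qquad r=Y_\perp\zz RF,\qquad \cH D=BD-DS .
\]
The operator $\cH$ is the Riemannian Hessian. Its least eigenvalue is $-\mu$, where $\mu=\lambda_{\max}(S)-\lambda_{\min}(B)$.

By \eqref{e:Y} we have $|E|\lesssim\sigma\rho$ and $Y\zz Y^+=I+\eta Y\zz E$. Therefore $F^+=F+O(\eta\sigma\rho)$ and $u=-\eta r+O(\eta\sigma\rho)$. Substituting into \eqref{e:frame} yields
\begin{equation}\label{e:SB}
S^+-S=-2\eta r\zz r+O(\eta\sigma\rho^2),\qquad B^+-B=2\eta rr\zz+O(\eta\sigma\rho^2).
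\end{equation}
In particular, the Hessian is almost increasing:
\begin{equation}\label{e:mono}
\cH^+-\cH\succeq-C\eta\sigma\rho^2I,\qquad \|\cH^+-\cH\|\lesssim\eta\rho^2 .
\end{equation}

\subsection{Boundedness and Sufficient Descent}

Let $\Delta=\frac12\tr S-f^*$, and define the merit function $\cE=\Delta+\cV(y)/\sigma^2$.

\begin{proposition}\label{p:desc}
All iterates lie in $\cZ$. Moreover, $\cE_0\le p+1$ and $\cE_{k+1}\le\cE_k-\frac12\eta\rho_k^2$ for every $k$.
\end{proposition}

\begin{proof}
Initially $\Delta\le p$, $N=0$ and $\cV\lesssim\sigma^4$. On $\cZ$, Lemma~\ref{l:exp} gives \eqref{e:pair} with $x=\sigma^2|R|$. By \eqref{e:V} and \eqref{e:SB},
\[
\cE^+-\cE\le-\eta|R|^2+C\eta\sigma\rho^2-2\eta|y|^2/\sigma^2+C\eta\sigma^2|R|^2\le-\tfrac12\eta\rho^2 .
\]
By induction $|N^+|^2\le\sigma^2\cE^+\le\sigma^2(p+1)$. Also $|w^+|\le(1-\omega)|w|+\omega$, so the next iterate lies in $\cZ$.
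\end{proof}

The next lemma describes the landscape. Its second part is a local P{\L} inequality of the kind found in \cite{AV}.

\begin{lemma}\label{l:land}
We have $\mu\le2\Delta\le p(\max\{\mu,0\}+|R|)$. If $\gamma>0$ and $\Delta\le\gamma/4$, then $\gamma\Delta\le|R|^2$.
\end{lemma}

\begin{proof}
Replacing the top eigenvector of $S$ by the bottom eigenvector of $B$ lowers $\tr S$ by $\mu$, so $\mu\le2\Delta$.
In the moving frame, $A$ differs from $\mathrm{diag}(S,B)$ by at most $|R|$ in norm. The $p$ least eigenvalues of $\mathrm{diag}(S,B)$ sum to at least $\tr S-p\max\{\mu,0\}$. Weyl's inequality gives the upper bound on $2\Delta$.

Let $Y_*$ consist of orthonormal eigenvectors for $\theta_1,\dots,\theta_p$, and put $G=Y_*\zz Y$. Expanding $Y$ in the eigenbasis gives $|Y_\perp\zz Y_*|^2\le2\Delta/\gamma\le1/2$, so $\|G^{-1}\|\le\sqrt2$.
Since $Y_*\zz R=\mathrm{diag}(\theta_1,\dots,\theta_p)G-GY\zz AY$, we obtain
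\[
2\Delta=-\tr(G^{-1}Y_*\zz Y_\perp Y_\perp\zz R)\le2\sqrt{\Delta/\gamma}\,|R| .\qedhere
\]
\end{proof}

\subsection{Sensitivity of the Iterates}

Take two trajectories and mark the second one with primes. Write $\delta Y=Y'-Y$, and similarly for the other variables. Put
\[
D=Y_\perp\zz\delta YF',\qquad Q=Y\zz\delta Y,\qquad \cH D=BD-DS',\qquad \tilde\rho=\rho+\rho',\qquad m=|\cH D|+\tilde\rho|\delta X| .
\]
The matrix $D$ measures the difference of the subspaces, and $Q$ the difference of their bases. We have
\[
|D|+|Q|+|\delta N|\lesssim|\delta X|\lesssim|D|+|Q|+|\delta N| .
\]
The same notation applies to the linearization along one trajectory, where $S'=S$ and $F'=F$. In that case we allow a forcing term $\eta\varphi$ to be added to $(\delta X^+,\delta w^+)$. For two trajectories, $\varphi=0$.

\begin{lemma}\label{l:step}
For differences and for linearizations,
\begin{align}
D^+&=D-\eta\cH D+\eta h,\qquad |h|\lesssim|\delta y|+\sigma m+|\varphi|,\label{e:D}\\
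|Q^+|&\le|Q|+C\eta\big(\tilde\rho|D|+|\delta y|+\sigma m+|\varphi|\big),\label{e:Q}\\
\cV(\delta y^+)&\le\cV(\delta y)-2\eta|\delta y|^2+C\eta\big(\sigma^2m^2+|\varphi|^2\big).\label{e:dV}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat differences. The linearized statements follow by a limit, and forcing changes $D^+$, $Q^+$ and $\delta y^+$ by $O(\eta|\varphi|)$.

Substituting $Y'=Y(I+Q)+Y_\perp DF'^{\top}$ gives the exact identity
\begin{equation}\label{e:dR}
Y_\perp\zz\delta R=Y_\perp\zz RQ+(\cH D)F'^{\top}.
\end{equation}
Since $Y\zz R=Y'^{\top}R'=0$, we also have $|Y\zz\delta R|=|Y\zz R'|\le|D||R'|$. Hence $|\delta R|\lesssim m$.
The difference of a term $\cO(q)$ is $O(|\delta q|+|q|(|\delta X|+|\delta w|))$, so $|\delta E|\lesssim|\delta y|+\sigma m$.

By \eqref{e:frame}, $Y_\perp^{+\top}=Y_\perp\zz+\eta Y_\perp\zz RY\zz+O(\eta\sigma\rho)$. Multiply this by $\delta Y^+=\delta Y-\eta\delta R+\eta\delta E$ and by $F'^+=F'+O(\eta\sigma\rho')$. The term $\eta Y_\perp\zz RQ$ cancels against \eqref{e:dR}, which proves \eqref{e:D}.
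Similarly,
\[
Q^+=Q-\eta R\zz\delta Y-\eta Y\zz\delta R+\eta\,O(|\delta y|+\sigma m),
\]
and $|R\zz\delta Y|\le|R||D|$. This proves \eqref{e:Q}.
Finally, taking differences in \eqref{e:N} and \eqref{e:w} gives \eqref{e:pair} for $\delta y$, with $x=\sigma m+|\varphi|$. Now \eqref{e:dV} follows from \eqref{e:V}.
\end{proof}

Consider $\ell\le K$ consecutive steps, renumbered from $0$, and nonincreasing weights $a_j>0$ with $a_0=1$. Define
\[
\|x\|_\infty=\max_{j\le\ell}a_j|x_j|,\qquad \|x\|_*^2=\sum_{j<\ell}\eta t_ja_j^2|x_j|^2,\qquad [D]=\|D\|_\infty+\|\cH D\|_* .
\]
Unless stated otherwise, $a_j=1$. Since $\sum_{j\le K}\eta/t_j\lesssim1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:l1}
\sum_{j<\ell}\eta a_j|x_j|\lesssim\|x\|_* .
\end{equation}

\begin{lemma}\label{l:acc}
Suppose $\sum_{j<\ell}\eta t_j\tilde\rho_j^2\lesssim\Lambda$, and put $\iota=\cV(\delta y_0)^{1/2}+\|\varphi\|_*$. Then
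\begin{align*}
\|\delta X\|_\infty&\lesssim\sqrt\Lambda\,[D]+|Q_0|+\iota,\\
\|h\|_*+\|\delta y\|_*+\|\cV(\delta y)^{1/2}\|_\infty&\lesssim\sigma\Lambda\big([D]+|Q_0|\big)+\iota .
\end{align*}
In the linearized case this holds for an arbitrary sequence $D$, provided that $Q$ and $\delta y$ follow their own recursions.
\end{lemma}

\begin{proof}
Multiply \eqref{e:dV} by $t_{j+1}a_j^2$ and sum, using $\cV(\delta y)\le|\delta y|^2$. This gives
$\|\delta y\|_*+\|\cV(\delta y)^{1/2}\|_\infty\lesssim\iota+\sigma\|m\|_*$.
By \eqref{e:Q} and \eqref{e:l1},
\[
\|\delta X\|_\infty\lesssim\sqrt\Lambda\|D\|_\infty+|Q_0|+\iota+\sigma\|m\|_* .
\]
Also $\|m\|_*\lesssim[D]+\sqrt\Lambda\|\delta X\|_\infty$. Since $C\sigma\sqrt\Lambda\le1/2$, these inequalities and the bound on $|h|$ give both claims. The recursion for $D$ was not used.
\end{proof}

If $\cH$ is self-adjoint, $\eta\|\cH\|\le1$ and $x^+=x-\eta\cH x+\eta h$, then expanding the square gives
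\begin{equation}\label{e:en}
\ip{x^+}{\cH x^+}\le\ip x{\cH x}-\eta|\cH x|^2+\eta|h|^2 .
\end{equation}

\begin{lemma}\label{l:reg}
Let $x_{j+1}=x_j-\eta\cH_jx_j+\eta h_j$, where the $\cH_j$ are self-adjoint and $\|\cH_j\|\le4$.
Suppose that $\Lambda'\ge1$, $t_\ell\cH_\ell\succeq-\Lambda'I$ and $\sum_{j<\ell}t_j\|\cH_{j+1}-\cH_j\|\le\Lambda'$.
Then $\|\cH x\|_*\lesssim\sqrt{\Lambda'}\|x\|_\infty+\|h\|_*$.
\end{lemma}

\begin{proof}
Put $q_j=\ip{x_j}{\cH_jx_j}$. By \eqref{e:en},
\[
\eta|\cH_jx_j|^2\le q_j-q_{j+1}+\eta|h_j|^2+\|\cH_{j+1}-\cH_j\|\,\|x\|_\infty^2 .
\]
Multiply by $t_j$ and sum by parts. The result is
$\|\cH x\|_*^2\le6\Lambda'\|x\|_\infty^2+\|h\|_*^2+\sum_{j<\ell}\eta|q_j|$.
By \eqref{e:l1}, the last sum is $\lesssim\|x\|_\infty\|\cH x\|_*$.
\end{proof}

\subsection{Control by the Starting Point}

\begin{definition}
Let $k_0+\ell\le K$, $\eta k_0\ge1$ and $\tau:=\eta\ell\ge1$. A trajectory is \emph{$(k_0,\ell)$-stalled} if
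\begin{equation}\label{e:stall}
\cE_k\le\frac\Lambda{t_k}\ \ (k\le k_0),\qquad
\sum_{k=k_0}^{k_0+\ell-1}\eta\rho_k^2\le\frac{400L^6}{\Lambda\tau},\qquad
L^2\le\mu_{k_0}\tau\le8L^3 .
\end{equation}
\end{definition}

In this subsection we fix a stalled trajectory and work on the indices $0,\dots,k_0$. Let $\mu=\mu_{k_0}$, and let $v$ be a unit eigenvector with $\cH_{k_0}v=-\mu v$. Summation by parts in Proposition~\ref{p:desc}, together with Lemma~\ref{l:land}, gives
\begin{equation}\label{e:past}
\sum_{k<k_0}\eta t_k\rho_k^2\lesssim\Lambda,\qquad \cH_k\succeq-\frac{2\Lambda}{t_k}I .
\end{equation}

\begin{lemma}\label{l:ref}
For every sequence $h$ and every $\chi\in\R$ there is a sequence $D$, linear in $(h,\chi)$, such that
\begin{equation}\label{e:bvp}
D_{k+1}=D_k-\eta\cH_kD_k+\eta h_k\quad(k<k_0),\qquad \ip v{D_{k_0}}=\chi,
\end{equation}
and such that $\|D\|_\infty\lesssim\sqrt\Lambda(\|h\|_*+|\chi|)$ and $[D]\lesssim\Lambda(\|h\|_*+|\chi|)$.
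\end{lemma}

\begin{proof}
We begin with an estimate for the adjoint system. Take any $\pi_0,\dots,\pi_{k_0+1}$ with $\pi_0=0$ and $\pi_{k_0+1}=sv$ for some $s\in\R$. Define $e_0,\dots,e_{k_0}$ by
\[
\pi_k=\pi_{k+1}-\eta\cH_k\pi_{k+1}+\eta e_k .
\]
Put $P=\max_k|\pi_k|$, $J^2=\sum_{k\le k_0}\eta t_k|e_k|^2$ and $q_k=\ip{\pi_{k+1}}{\cH_k\pi_{k+1}}$.
We have $q_{k_0}\le0$. By \eqref{e:mono} and \eqref{e:en}, $q_{k-1}\le q_k+\eta|e_k|^2+C\eta\sigma\rho_{k-1}^2P^2$. Hence
\[
q_k\le\sum_{k<j\le k_0}\eta|e_j|^2+C\sigma P^2\sum_{k\le j<k_0}\eta\rho_j^2 .
\]
Convexity of the squared norm gives $|\pi_{k+1}|^2\le|\pi_k|^2+2\eta q_k+2\eta P|e_k|$. Summing from $\pi_0=0$ and using \eqref{e:past}, we obtain
$P^2\le2J^2+C\sigma\Lambda P^2+CPJ$. Therefore $P\lesssim J$.

For every sequence $D$,
\[
\sum_{k\le k_0}\eta\ip{e_k}{D_k}=\sum_{k<k_0}\ip{\pi_{k+1}}{D_{k+1}-D_k+\eta\cH_kD_k}-s(1+\eta\mu)\ip v{D_{k_0}} .
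\]
The functional $\sum_{k<k_0}\eta\ip{\pi_{k+1}}{h_k}-s(1+\eta\mu)\chi$ is bounded by $CJ(\|h\|_*+|\chi|)$.
By the Riesz representation theorem it equals $\sum_k\eta\ip{e_k}{D_k}$ for some $D$, linear in $(h,\chi)$, with
\[
\sum_{k\le k_0}\eta|D_k|^2/t_k\lesssim(\|h\|_*+|\chi|)^2 .
\]
Since $\pi$ is arbitrary, this $D$ solves \eqref{e:bvp}.

For $\eta k\le1$, solving backwards gives $|D_0|\lesssim|D_k|+\|h\|_*$. Averaging over these $k$ gives $|D_0|\lesssim\|h\|_*+|\chi|$.
By \eqref{e:past},
\[
|D_{k+1}|^2\le|D_k|^2+C\Lambda\eta|D_k|^2/t_k+C\eta t_k|h_k|^2 .
\]
Summation proves the bound on $\|D\|_\infty$. The bound on $[D]$ follows from Lemma~\ref{l:reg} with $\Lambda'=C\Lambda$.
\end{proof}

\begin{proposition}\label{p:ctrl}
For every forcing $\varphi$ and every $\chi$, the linearized iteration has a solution, linear in $(\varphi,\chi)$, with
\[
Y_0\zz\delta X_0=0,\qquad \delta w_0=\mathcal L_0\delta X_0,\qquad \ip v{D_{k_0}}=\chi,
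\]
and with $\|\delta X\|_\infty+\sqrt\eta\,\|\delta w\|_\infty\lesssim\Lambda^{3/2}(\|\varphi\|_*+|\chi|)$.
For $\varphi=0$ and $\chi=1$, it satisfies
\begin{equation}\label{e:hom}
|D_{k_0}|\lesssim\Lambda^{1/2},\qquad |Q_{k_0}|\lesssim\Lambda^{3/2},\qquad \cV(\delta y_{k_0})^{1/2}\lesssim\Lambda^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Given any sequence $D$, start from $Q_0=0$, $\delta N_0=0$ and $\delta w_0=\mathcal L_0\delta X_0$. Generate $Q$ and $\delta y$ by their linearized recursions, and let $h(D,\varphi)$ be the resulting term in \eqref{e:D}.
Since $\cV(\delta y_0)^{1/2}\lesssim\sigma^2|D_0|$, Lemma~\ref{l:acc} gives
\[
\|h(D,\varphi)\|_*\lesssim\sigma\Lambda[D]+\|\varphi\|_* .
\]
Send $D$ to the solution that Lemma~\ref{l:ref} provides for the data $(h(D,\varphi),\chi)$. This affine map has Lipschitz constant $\lesssim\sigma\Lambda^2$ in the norm $[\cdot]$, so it is a contraction.
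Its fixed point solves the full linearized iteration, and $[D]\lesssim\Lambda(\|\varphi\|_*+|\chi|)$.
Lemma~\ref{l:acc} bounds the other components. For $\varphi=0$ and $\chi=1$ we have $\|h\|_*\le1$, so Lemma~\ref{l:ref} gives the first bound in \eqref{e:hom}.
\end{proof}

\subsection{Escape from Saddle Points}

Fix a stalled reference trajectory, with $\mu$ and $v$ as above, and let $\cH_*$ be its Hessian at index $k_0$.

\begin{lemma}\label{l:esc}
Consider two $(k_0,\ell)$-stalled trajectories whose states at index $k_0$ are within distance $r_0\le1/(\Lambda\tau)$ of the reference state. Choose their frames at $k_0$ within $O(r_0)$ of the reference frames. Then
\[
|\ip v{D_{k_0}}|\le\sqrt p\,e^{-L^2/2}+C\big(\Lambda^{-1}|D_{k_0}|+\Lambda^{-3}|Q_{k_0}|+\cV(\delta y_{k_0})^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Renumber the indices $k_0,\dots,k_0+\ell$ from $0$, and use the weights $a_j=(1+\eta\mu)^{-j}$.
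By \eqref{e:SB} and \eqref{e:stall}, we have $\|\cH_j-\cH_*\|\lesssim1/(\Lambda\tau)$ and $\sum_j\eta t_j\tilde\rho_j^2\lesssim1$.
Put $\hat\cH=(\cH_*+\mu I)/(1+\eta\mu)$, so that $\hat\cH\succeq0$ and $\hat\cH v=0$. The sequence $x_j=a_jD_j$ satisfies
\[
x_{j+1}=x_j-\eta\hat\cH x_j+\eta a_j\hat h_j,\qquad \|\hat h\|_*\lesssim\|h\|_*+\Lambda^{-1}\|D\|_\infty ,
\]
where we used $\sum_{j<\ell}\eta t_j\le2\tau^2$.
By \eqref{e:l1}, $\|D\|_\infty\le|D_0|+C\|\hat h\|_*$.
Apply Lemma~\ref{l:reg} to $x$ and the constant operator $\hat\cH$. Since $\mu\tau\lesssim1$, it gives $[D]\lesssim|D_0|+\|\hat h\|_*$.
Inserting this into Lemma~\ref{l:acc} and absorbing the small terms, we get
\[
\|\hat h\|_*\lesssim\Lambda^{-1}|D_0|+\Lambda^{-3}|Q_0|+\cV(\delta y_0)^{1/2}.
\]
Finally, $\ip v{x_\ell}=\ip v{D_0}+\sum_j\eta a_j\ip v{\hat h_j}$. Here $|x_\ell|\le\sqrt p\,e^{-L^2/2}$, because $|D_\ell|\le\sqrt p$ and $\mu\tau\ge L^2$.
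\end{proof}

Thus the stalled set is very thin in a direction that the starting point can control. It remains to turn this into a probability bound.
The map from $\xi$ to a late iterate can have enormous derivatives, so we work with whole trajectories instead. Put $\Pi=e^L$.

\begin{proposition}\label{p:thin}
Let $\mathcal S$ be the event that $|\xi|\le\Pi$, the least singular value of $\xi$ is at least $1/\Pi$, and the trajectory is $(k_0,\ell)$-stalled. Then $\mathbb P(\mathcal S)\le\Pi^{O(1)}e^{-L^2/2}$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the iteration map. For $\zeta=(\xi,z_1,\dots,z_{k_0})\in\R^{\mathsf N}$, define
\[
\cF(\zeta)=\big(z_{k+1}-\Phi(z_k)\big)_{0\le k<k_0},\qquad z_0=(\pol(\xi),\mathcal L_0\pol(\xi)).
\]
Here $\mathsf N\le\Pi^{O(1)}$. We identify $\xi$ with its trajectory, which is a zero of $\cF$. The change of variables $\zeta\mapsto(\xi,\cF(\zeta))$ is triangular and has Jacobian determinant one.

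\paragraph{Step 1: Local translations.}
Fix $\zeta^*\in\mathcal S$ as the reference trajectory. Within distance $\Pi^{-2}$ of $\zeta^*$, the second derivative of $\cF$ is bounded by $\Pi^{O(1)}$.
Every $\delta X_0$ with $Y_0\zz\delta X_0=0$ is produced by $\delta\xi=\delta X_0(\xi\zz\xi)^{1/2}$.
So Proposition~\ref{p:ctrl} provides a right inverse $\mathcal R$ of $\cF'(\zeta^*)$. It also provides a vector $\mathbf u\in\ker\cF'(\zeta^*)$ that satisfies $\ip v{D_{k_0}}=1$ and \eqref{e:hom}. Both have norm at most $\Pi^{O(1)}$.

Let $r_0=\Pi^{-c_1}$, where $c_1$ is a sufficiently large absolute constant, and define
\[
\mathcal G(\zeta)=\zeta-\zeta^*+\mathcal R\big(\cF(\zeta)-\cF'(\zeta^*)(\zeta-\zeta^*)\big).
\]
We have $\cF'(\zeta^*)\mathcal G=\cF$. On the ball of radius $4r_0$ about $\zeta^*$, we also have $\|\mathcal G'-I\|\le\Pi^{O(1)}r_0$, with an exponent independent of $c_1$.
For $|\zeta-\zeta^*|\le r_0$ and $|s||\mathbf u|\le r_0$ we can therefore define
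\[
\mathcal T_s(\zeta)=\mathcal G^{-1}(\mathcal G(\zeta)+s\mathbf u).
\]
This injective map preserves $\cF$ and moves points by at most $2|s||\mathbf u|$. Its Jacobian determinant lies in $[1/2,2]$.
In the coordinates $(\xi,\cF)$ it fixes the second component, so the map that it induces on $\xi$ has the same determinant.
The Gaussian density changes by a factor of at most $2$ over these distances.
Hence $\mathbb P(\mathcal T_s\mathcal S')\ge\mathbb P(\mathcal S')/4$ for every measurable $\mathcal S'\subset\mathcal S$ within distance $r_0$ of $\zeta^*$.

\paragraph{Step 2: Disjointness.}
Let $\zeta,\zeta'\in\mathcal S$ be within $r_0$ of $\zeta^*$, and suppose $\mathcal G(\zeta')-\mathcal G(\zeta)=s\mathbf u$. Then
\[
|\zeta'-\zeta-s\mathbf u|\le\Pi^{O(1)}r_0|s| .
\]
So the triple $(D,Q,\delta y)$ of this pair at index $k_0$ equals $s$ times that of $\mathbf u$, up to an error $\Pi^{O(1)}r_0|s|$.
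Lemma~\ref{l:esc} and \eqref{e:hom} give $|s|\le\sqrt p\,e^{-L^2/2}+C\Lambda^{-1/2}|s|$. Hence
\[
|s|\le\varsigma:=2\sqrt p\,e^{-L^2/2}.
\]
It follows that $\mathcal T_s\mathcal S'$ and $\mathcal T_{s'}\mathcal S'$ are disjoint whenever $|s-s'|>\varsigma$.

\paragraph{Step 3: Covering.}
Partition $\R^{\mathsf N}$ into cubes of diameter $r_0$ by a uniformly shifted grid. Call a point \emph{deep} if its distance to the boundary of its cube exceeds $r_1=r_0/(4\mathsf N^{3/2})$.
Each point is deep with probability at least $1/2$. So for some shift, the deep points carry at least half of $\mathbb P(\mathcal S)$. Fix that shift.

For a cube $\mathcal Q$ that meets $\mathcal S$, choose $\zeta^*\in\mathcal S\cap\mathcal Q$, and let $\mathcal S'$ be the set of deep points of $\mathcal S\cap\mathcal Q$.
There is a number $s_0\ge\Pi^{-O(1)}$, independent of the cube, with $2s_0|\mathbf u|\le r_1$.
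The sets $\mathcal T_s\mathcal S'$ for $s\in\{0,2\varsigma,4\varsigma,\dots\}\cap[0,s_0]$ are disjoint sets of trajectories in $\mathcal Q$. Therefore
\[
\mathbb P(\mathcal S')\le(8\varsigma/s_0)\,\mathbb P(\zeta\in\mathcal Q).
\]
Summing over the cubes gives $\mathbb P(\mathcal S)\le16\varsigma/s_0$.
\end{proof}

\subsection{Global Convergence}

\begin{theorem}\label{thm:main}
There are absolute constants $c$ and $c_0$ such that every tracking iteration satisfying \eqref{e:par} has the following property. With probability at least $1-\nu$,
\begin{equation}\label{e:rate}
\cE_k\le\frac{\Lambda}{1+\eta k}\qquad\text{for all }k\le K .
\end{equation}
If moreover $\gamma>0$ and $k_1:=\lceil4\Lambda/(\eta\gamma)\rceil\le K$, then on the same event
\[
\cE_k\le(1-\eta\gamma/4)^{k-k_1}\qquad\text{for all }k\ge k_1 .
\]
\end{theorem}

\begin{proof}
We show that a trajectory violating \eqref{e:rate} is stalled. Let $\hat k$ be the first index of violation, and put $t=t_{\hat k}$. Then $t\ge\Lambda/(p+1)$.
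Take $\ell=\lceil L^3t/(\eta\Lambda)\rceil$. Then $\tau=\eta\ell\ge1$, $L^3\le\tau\Lambda/t\le2L^3$ and $\ell\le\hat k/8$.

By Proposition~\ref{p:desc}, $\sum_{k\ge\hat k/2}\eta\rho_k^2\le4\Lambda/t$.
Averaging over $k_0\in[\hat k/2,3\hat k/4]$ and using Markov's inequality, we find an index $k_0$ with
\[
\rho_{k_0}^2\le\frac{100\Lambda}{t^2},\qquad \sum_{k=k_0}^{k_0+\ell-1}\eta\rho_k^2\le\frac{100\tau\Lambda}{t^2}\le\frac{400L^6}{\Lambda\tau}.
\]
Since $\cE_{k_0}\ge\cE_{\hat k}>\Lambda/t$ and $\cV/\sigma^2\le\rho^2$, we have
\[
\Lambda/t-100\Lambda/t^2\le\Delta_{k_0}\le2\Lambda/t,\qquad |R_{k_0}|\le10\sqrt\Lambda/t .
\]
Lemma~\ref{l:land} now gives $\Lambda/(pt)\le\mu_{k_0}\le4\Lambda/t$. Thus \eqref{e:stall} holds.

The two conditions on $\xi$ in Proposition~\ref{p:thin} fail with probability at most $\nu/2$. Indeed, $\mathbb E|\xi|^2\le np$, and the least singular value of a standard Gaussian $p\times p$ matrix is below $x$ with probability at most $p^{3/2}x$.
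There are at most $K^2$ pairs $(k_0,\ell)$, and $K^2\Pi^{O(1)}e^{-L^2/2}\le\nu/2$ when $c_0$ is large. This proves \eqref{e:rate}.

For $k\ge k_1$ we have $\cE_k\le\gamma/4\le1$. By Lemma~\ref{l:land},
$\rho_k^2\ge\gamma\Delta_k+\cV(y_k)/\sigma^2\ge\gamma\cE_k/2$.
The linear rate follows from Proposition~\ref{p:desc}.
\end{proof}

We now return to problem \eqref{opt}.

\begin{theorem}\label{thm:alg}
Let Assumptions \ref{a:data} and \ref{a:net} hold, and let $\beta\ge4$ and $\epsilon,\nu\in(0,1/2)$. Take $\alpha$ and $\omega$ from Lemma~\ref{l:form}. There are an absolute constant $c_2$ and a number
\[
L=\mathrm{poly}\Big(d,b,\beta,\frac1{1-\lambda}\Big)\,p\log\frac{n\kappa}{\epsilon\nu}
\]
such that metric tracking with $\eta=\omega L^{-c_2}$ satisfies the following with probability at least $1-\nu$.
\begin{enumerate}
\item $\mathrm{err}_k\le\epsilon$ for all $k\ge\kappa L^{O(1)}/\epsilon$.
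\item If $\gamma\ge\epsilon$, then $\mathrm{err}_k\le L^{O(1)}\exp(-\eta\gamma k/8)$ for all $k\ge\kappa L^{O(1)}/\gamma$. Here $1/\eta\le\kappa L^{O(1)}$.
\end{enumerate}
The same conclusions hold for CDADT if $\kappa\le1+L^{-c_2}$, and in particular for PCA.
\end{theorem}

\begin{proof}
Take $c_2=16c$, so that $\eta=\sigma^4\omega$, and let $K=\lceil L^{3c_2}/(\eta\epsilon)\rceil$. We have
\[
\log\frac{nK}{\eta\nu}\le2\log\frac{n}{\omega\epsilon\nu}+5c_2\log L+1,
\]
so some $L$ of the stated form satisfies \eqref{e:par}. For CDADT, $\|T-I\|\le\kappa-1\le\sigma^2$.
By the definition of $\cV$, we have $\mathrm{err}_k\le(2+\omega/\eta)\cE_k$, and $\cE_k$ is nonincreasing. Both claims now follow from Lemma~\ref{l:form} and Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{s:end}

A single-loop tracking method solves decentralized CCA to global optimality from a random start, without noise, inner loops or an eigenvalue gap. Its iteration count is polylogarithmic in the dimension. For PCA the original double tracking method does the same.

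Two questions remain open. The first is whether CDADT has a comparable guarantee for ill-conditioned $M$. There its relative error is not small, and our derivation of \eqref{e:mono} breaks down. The second is whether a single loop can reach the accelerated rate $\sqrt{\kappa/\gamma}$ of nested methods.

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg. Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. \emph{Comm. Pure Appl. Math.}, 1967.
\bibitem{AEM} P. Agui\'e, M. Even and L. Massouli\'e. Improved analysis of the accelerated noisy power method with applications to decentralized PCA. arXiv:2602.03682, 2026.
\bibitem{AKSV} F. Alimisis, D. Kressner, N. Shao and B. Vandereycken. A preconditioned inverse iteration with an improved convergence guarantee. arXiv:2412.14665, 2024.
\bibitem{AV} F. Alimisis and B. Vandereycken. Geodesic convexity of the symmetric eigenvalue problem and convergence of steepest descent. \emph{J. Optim. Theory Appl.}, 2024.
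\bibitem{AL} Z. Allen-Zhu and Y. Li. Doubly accelerated methods for faster CCA and generalized eigendecomposition. \emph{ICML}, 2017.
\bibitem{Bh} K. Bhatia, A. Pacchiano, N. Flammarion, P. L. Bartlett and M. I. Jordan. Gen-Oja: a two-time-scale approach for streaming CCA. arXiv:1811.08393, 2018.
\bibitem{CGHS} S. Chen, A. Garcia, M. Hong and S. Shahrampour. Decentralized Riemannian gradient descent on the Stiefel manifold. \emph{ICML}, 2021.
\bibitem{Du} S. S. Du, C. Jin, J. D. Lee, M. I. Jordan, B. P\'oczos and A. Singh. Gradient descent can take exponential time to escape saddle points. \emph{NeurIPS}, 2017.
\bibitem{GB} A. Gang and W. U. Bajwa. FAST-PCA: a fast and exact algorithm for distributed principal component analysis. \emph{IEEE Trans. Signal Process.}, 2022.
\bibitem{Ge} R. Ge, C. Jin, S. M. Kakade, P. Netrapalli and A. Sidford. Efficient algorithms for large-scale generalized eigenvector computation and canonical correlation analysis. \emph{ICML}, 2016.
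\bibitem{HP} M. Hardt and E. Price. The noisy power method: a meta algorithm with applications. \emph{NeurIPS}, 2014.
\bibitem{Jin} C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan. How to escape saddle points efficiently. \emph{ICML}, 2017.
\bibitem{KN} A. V. Knyazev and K. Neymeyr. A geometric theory for preconditioned inverse iteration III. \emph{Linear Algebra Appl.}, 2003.
\bibitem{Lee} J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht. Gradient descent converges to minimizers. arXiv:1602.04915, 2016.
\bibitem{LH} S. Li and J. Hu. A retraction-free EXTRA method for decentralized optimization on the Stiefel manifold. arXiv:2604.23754, 2026.
\bibitem{MLF} Z. Ma, Y. Lu and D. Foster. Finding linear structure in large datasets with scalable canonical correlation analysis. \emph{ICML}, 2015.
\bibitem{SCGS} Y. Sun, S. Chen, A. Garcia and S. Shahrampour. Retraction-free decentralized non-convex optimization with orthogonal constraints. arXiv:2405.11590, 2024.
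\bibitem{WL} L. Wang and X. Liu. Decentralized optimization over the Stiefel manifold by an approximate augmented Lagrangian function. \emph{IEEE Trans. Signal Process.}, 2022.
\bibitem{WXL} L. Wang, N. Xiao and X. Liu. A double tracking method for optimization with decentralized generalized orthogonality constraints. arXiv:2409.04998, 2024.
\bibitem{XLT} N. Xiao, X. Liu and K.-C. Toh. Dissolving constraints for Riemannian optimization. \emph{Math. Oper. Res.}, 2024.
\bibitem{YZ} H. Ye and T. Zhang. DeEPCA: decentralized exact PCA with linear convergence rate. \emph{J. Mach. Learn. Res.}, 2021.
\bibitem{ZM} M. Zhu and S. Mart\'inez. Discrete-time dynamic average consensus. \emph{Automatica}, 2010.
\end{thebibliography}

\end{document}
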